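# Terminal Steiner Trees of Small Weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the terminal Steiner tree problem, a given set of terminals in a metric space must be connected by a tree of minimum weight in which every terminal is a leaf. The approximation ratios known for this problem all exceed 2.1. It is shown that a randomized polynomial-time algorithm finds a tree whose expected weight is at most 1.566 times the optimum. The same ratio is obtained when only a prescribed subset of the terminals must be leaves. To our knowledge, these are the first ratios below two for either problem.

## 1. Introduction

How cheaply can a set of terminals be connected if no terminal may relay traffic for another? We are given a finite metric space whose points are divided into *terminals* and *Steiner vertices*. A *terminal Steiner tree* is a tree that contains every terminal as a leaf. Finding one of minimum weight is the **terminal Steiner tree problem**, also called the full Steiner tree problem. It was introduced by Lin and Xue [9] and by Lu, Tang and Lee [10], with applications to VLSI routing, telecommunications and evolutionary trees.

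The problem contains the ordinary Steiner tree problem (see §5), so it is NP-hard to approximate within any factor below 96/95 [5]. Without the triangle inequality it is as hard to approximate as set cover [6].

Ordinary Steiner trees can be approximated within $\ln 4+\epsilon\approx1.387$ [2]. Short-cutting turns such a tree into a terminal Steiner tree, but may double its weight. Refinements of this approach have left the ratio above two.

### 1.1. Our Contributions

We give a randomized polynomial-time algorithm with ratio 1.566. The result extends to the partial terminal Steiner tree problem [8], in which only some of the terminals must be leaves. We do not determine the best possible ratio. As in [2], the running time is a polynomial of very high degree.

### 1.2. Significance of Our Results

The earlier algorithms use a Steiner tree algorithm as a black box. We modify the iterative randomized rounding algorithm of Byrka, Grandoni, Rothvoß and Sanità [2] from within.

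The first edge bought at a terminal is charged once, and every later edge is charged twice. This pays for the short-cutting. We also add a constraint to the linear program: a terminal that has not yet been touched has fractional degree at most $1+\epsilon$.

The constraint has two consequences. First, each terminal keeps its lower charge for a predictable time. Second, few terminals ever start a new piece of the solution, so all the pieces can be attached to the interior of an optimal tree at negligible cost. We thus obtain two bounds on the linear program, one that is better early in the run and one that is better late.

### 1.3. Related Work

Let $\rho$ be an approximation ratio for ordinary Steiner trees. Lin and Xue [9] obtained the ratio $2+\rho$. Fuchs [7], Drake and Hougardy [6], and Chen, Lu and Tang [4] reduced it to $2\rho$. Martinez, de Pina and Soares [11] obtained $2\rho-\rho/(3\rho-2)$. This is about 2.13 for $\rho=\ln4$, and it would match our bound only if $\rho$ were below 1.18. Chen [3] gave a further small improvement.

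Our proof uses the directed-component relaxation, the bridge lemma and the random witness trees of [2], together with the tree decomposition of Borchers and Du [1]. We prove these tools in the forms that we need.

## 2. Preliminaries

Let $R$ be the set of terminals and $S\neq\emptyset$ the set of Steiner vertices. We assume that $n=|R|\ge3$. Then no edge of a terminal Steiner tree joins two terminals. Let $d$ be the metric, in which distinct points may be at distance zero. For $X\subseteq S$, let $\mathrm{mst}(X)$ be the weight of a minimum spanning tree of $X$, and let $d(t,X)=\min_{v\in X}d(t,v)$.

Fix an optimal tree $T^*$. An edge at a terminal is a *leaf edge*, and all other edges are *inner edges*. Let $\ell_t$ be the weight of the leaf edge of $t$ in $T^*$. Let $L=\sum_t\ell_t$, and let $I$ be the total weight of the inner edges. Thus $\mathrm{OPT}=I+L$.

For the analysis, root $T^*$ at a Steiner vertex and repeatedly discard childless Steiner vertices. Split each vertex with more than two children into copies joined by inner edges of weight zero. Every Steiner vertex of $T^*$ now has one or two children.

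Fix an integer $h\ge2$, and put $\epsilon=1/h$ and $k=2^h$. Let ALG be the weight of the tree that we compute. We prove that for every $q\in[1/e,1]$,

$$
\mathbf E[\mathrm{ALG}]\le(1+\epsilon)\Big[\Big(\ln\tfrac1q+2\ln(1+q)\Big)I+\Big(1-2q+4\ln(1+q)+7\epsilon\Big)L\Big].\tag{1}
$$

The algorithm does not depend on $q$.

## 3. Building the tree

### 3.1. A short-cutting step

The following is a form of the standard short-cutting argument [6, 7].

**Lemma 3.1.** *Let $H$ be a connected multigraph that contains $R$ and has no edge between two terminals. Charge each inner edge its weight. At each terminal, charge at most one edge its weight and every other edge twice its weight. Then a terminal Steiner tree of weight at most the total charge can be found in polynomial time.*

*Proof.* Let the edges at a terminal $t$ lead to $v_1,\dots,v_j$, where $v_1$ is nearest to $t$. For each $i\ge2$, replace $tv_i$ by $v_1v_i$. Connectivity is preserved, and the weight grows by at most $(j-1)\,d(t,v_1)$. At least $j-1$ edges at $t$ were charged twice, and each weighs at least $d(t,v_1)$, so the increase is paid for.

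After this is done at every terminal, all terminals have degree one. Take any spanning tree of the result. ∎

### 3.2. Buying components

**High Level Description:** We repeatedly buy a small tree, sampled from the solution of a linear program. We maintain a partition of $R$ into *classes*, initially singletons. Buying a tree merges the classes that it meets. When one class remains, we apply Lemma 3.1.

One terminal $r$ is designated as the *root terminal*. A terminal $t$ is *fresh* if $t\neq r$ and $\{t\}$ is a class. Put $m_t=1$ if $t$ is fresh, and $m_t=2$ otherwise.

A *component* is a pair $(K,z)$, where $K\subseteq R$ has at most $k$ terminals and meets at least two classes, and $z\in K$. We call $z$ its *sink*. Its current *price* is

$$
p(K)=\min_{\emptyset\ne X\subseteq S}\Big(\mathrm{mst}(X)+\sum_{t\in K}m_t\,d(t,X)\Big).\tag{2}
$$

Buying the component means buying a minimum spanning tree of a minimizer $X$, together with a shortest edge from each $t\in K$ to $X$.

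The minimum in (2) is attained with $|X|\le2k$. Indeed, a vertex of $X$ with no terminal attached can be deleted or short-cut unless its degree is at least three. At most $k$ vertices have terminals attached, and these include all leaves of the remaining tree on $X$. Hence prices can be computed in polynomial time by enumeration.

If $n\le k$, the same enumeration with $K=R$ and all $m_t=1$ solves the problem exactly. From now on we assume $n>k$.

The linear program has a variable $x_{K,z}\ge0$ for each component. It minimizes $\sum p(K)\,x_{K,z}$ subject to

$$
\sum_{(K,z):\ K\cap U\ne\emptyset,\ z\notin U}x_{K,z}\ \ge\ 1\qquad\text{for each nonempty union of classes }U\text{ with }r\notin U,\tag{3}
$$

$$
\sum_{(K,z):\ t\in K}x_{K,z}\ \le\ 1+\epsilon\qquad\text{for each fresh terminal }t.\tag{4}
$$

The constraints (3) are those of [2].

> **Terminal-Tree$(R,S,r)$** — *Find a terminal Steiner tree.*
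>
> 1. Put each terminal in a class of its own.
> 2. **While** there is more than one class **do**
>    - Compute the prices and an optimal solution $x$ of the linear program.
>    - Choose $(K,z)$ with probability $x_{K,z}/|x|$, where $|x|=\sum x_{K,z}$.
>    - Buy $(K,z)$, and merge the classes that meet $K$.
> 3. Apply Lemma 3.1 to the multigraph of bought edges and return the result.

We run this procedure for every $r\in R$ and keep the lightest tree. Ties are broken by a fixed rule, so that for given $r$ the solution $x$ depends only on the current partition.

To bound the linear program, we compare it with parts of $T^*$. A subforest $F$ of $T^*$ *links* the classes if all terminals lie in one connected piece of $F$ once each class is identified to a point. Let $p(F)$ be the weight of $F$, with the leaf edge of each terminal $t$ counted $m_t$ times.

**Lemma 3.2.** *If $F$ links the current classes, then the linear program has a feasible solution of cost at most $(1+\epsilon)\,p(F)$.*

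**Corollary 3.3.** *The algorithm runs in polynomial time. It returns a terminal Steiner tree whose weight is at most the sum of the prices paid.*

*Proof.* The tree $T^*$ links the classes, so the linear program is always feasible.

The constraints (3) can be separated by minimum cuts. Form a digraph with a node for each class and each component. Add an arc of infinite capacity to $(K,z)$ from every class meeting $K$, and an arc of capacity $x_{K,z}$ from $(K,z)$ to the class of $z$. Then (3) says that every other class can send a unit of flow to the class of $r$. The ellipsoid method therefore solves the program in polynomial time.

Each round reduces the number of classes, so there are fewer than $n$ rounds. A terminal stops being fresh when an edge at it is bought. Hence the prices paid are charges of the kind required by Lemma 3.1. ∎

*Proof of Lemma 3.2.* We use the decomposition of Borchers and Du [1] and keep track of how often each terminal occurs.

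Consider a tree of $F$ with at least two terminals. Restrict it to the subtree spanned by its terminals, and suppress the vertices with one child. The result is a rooted tree $Q$ in which every internal vertex has a left and a right child. Its edges stand for edge-disjoint paths of $F$.

For an internal vertex $u$, let $P_u$ be the path that goes to the left child of $u$ and then follows right children to a leaf $\lambda(u)$. These paths are edge-disjoint: from any edge of $P_u$, we recover $u$ by climbing to the top of the first left edge. For a leaf $u$, put $\lambda(u)=u$.

Choose $j\in\{0,\dots,h-1\}$ uniformly at random. Mark the root of $Q$ and every internal vertex whose depth is congruent to $j$ modulo $h$. The *block* of a marked vertex $v$ extends downward from $v$, stopping at the next marked vertices and at leaves. Let $D_v$ be the set of vertices at which it stops, and put

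$$K_v=\{\lambda(u):u\in D_v\}.$$

A block has depth at most $h$, so $2\le|K_v|\le k$.

The subtrees rooted at the vertices of $D_v$ partition the terminals below $v$, and $K_v$ contains one terminal from each. By induction from the leaves, the sets $K_v$ form a connected hypergraph on the terminals of $Q$.

Let $Q_v$ be the block of $v$ together with the paths $P_u$ for the internal vertices $u\in D_v$. This is a tree with terminal set $K_v$. Taking its Steiner vertices, including the suppressed ones, as $X$ in (2) gives $p(K_v)\le p(Q_v)$.

Each edge of $Q$ lies in exactly one block and in at most one path $P_u$. That path is used only if $u$ is marked and is not the root, which has probability at most $1/h$. So each edge lies in at most $1+\epsilon$ of the trees $Q_v$ in expectation. Applied to the edges at the leaves, this also shows that each terminal lies in at most $1+\epsilon$ of the sets $K_v$ in expectation.

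Do this for every tree of $F$ with at least two terminals. The resulting sets connect the classes, and their expected total price is at most $(1+\epsilon)p(F)$.

It remains to choose sinks. Call the class of $r$ *reached*. While some class is unreached, select a set that meets both a reached and an unreached class. Choose its sink in a reached class, and declare all classes that it meets reached. For any $U$ as in (3), the first selected set that meets $U$ has its sink outside $U$. So the incidence vector of the selected components satisfies (3). Its expectation satisfies both (3) and (4), and has the required cost. ∎

## 4. The weight of the tree

We analyze the run in which $r$ minimizes $\ell_r$. Since $n>k\ge h$, we have $\ell_r\le\epsilon L$.

### 4.1. Two bounds on the linear program

It is convenient to run the algorithm in continuous time. Let a round with solution $x$ last for an exponentially distributed time of rate $|x|$, independently of the component chosen at its end. Then $(K,z)$ is bought at rate $x_{K,z}$.

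Let $\Lambda(\tau)$ be the optimal value of the linear program at time $\tau$, with $\Lambda(\tau)=0$ once one class remains. A round of value $\Lambda$ has expected price $\Lambda/|x|$ and expected duration $1/|x|$. By Corollary 3.3,

$$
\mathbf E[\mathrm{ALG}]\le\int_0^\infty\mathbf E[\Lambda(\tau)]\,d\tau.\tag{5}
$$

A terminal becomes a *founder* if, while fresh, it is the sink of the component bought. We regard $r$ as a founder from the start.

Every class consists of a fresh terminal or contains a founder. This follows by induction: a newly merged class contains the sink, which either has just become a founder or already shared a class with one.

**Lemma 4.1.** *For every terminal $t\ne r$,*

$$e^{-(1+\epsilon)\tau}\le\Pr[t\text{ is fresh at time }\tau]\le e^{-\tau},$$

*and the probability that $t$ ever becomes a founder is at most $\epsilon$.*

*Proof.* Suppose that $t$ is fresh. By (3) with $U=\{t\}$, components that contain $t$ and have another sink are bought at total rate at least 1. By (4), all components containing $t$ have total rate at most $1+\epsilon$. This proves the first claim.

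It also shows that components with sink $t$ have total rate at most $\epsilon$. Hence $t$ becomes a founder with probability at most $\int_0^\infty\epsilon e^{-\tau}d\tau=\epsilon$. ∎

Our first bound is the better one for small $\tau$.

**Lemma 4.2.** *For every $\tau\ge0$,*

$$\mathbf E[\Lambda(\tau)]\le(1+\epsilon)\big(I+(e^{-\tau}+4\epsilon)L\big).$$

*Proof.* Let $F$ consist of all inner edges of $T^*$ and the leaf edges of the fresh terminals and the founders. It is a tree that meets every class, so it links the classes.

By Lemma 4.1, the fresh terminals contribute at most $e^{-\tau}L$ to $\mathbf E[p(F)]$. The founders contribute at most $2\epsilon L+2\ell_r\le4\epsilon L$. Now apply Lemma 3.2. ∎

Our second bound is the better one for large $\tau$. Put

$$g(\tau)=\frac{2e^{-\tau}}{1+e^{-\tau}}.$$

**Lemma 4.3.** *For every $\tau\ge0$,*

$$\mathbf E[\Lambda(\tau)]\le(1+\epsilon)\Big(g(\tau)\,I+\big(2g(\tau)-(1-\epsilon)e^{-(1+\epsilon)\tau}\big)L\Big).$$

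We prove this lemma in §4.2. Together, the two bounds give the main result.

**Theorem 4.4.** *The algorithm satisfies (1). For a suitable constant $h$, it is a randomized polynomial-time algorithm with*

$$\mathbf E[\mathrm{ALG}]\le1.566\cdot\mathrm{OPT}.$$

*Proof.* Put $\theta=\ln(1/q)\in[0,1]$. In (5), use Lemma 4.2 for $\tau\le\theta$ and Lemma 4.3 for $\tau>\theta$. The integrals that occur are

$$\int_0^\theta(e^{-\tau}+4\epsilon)\,d\tau\le1-q+4\epsilon,\qquad\int_\theta^\infty g(\tau)\,d\tau=2\ln(1+q),$$

and

$$\int_\theta^\infty(1-\epsilon)e^{-(1+\epsilon)\tau}d\tau=\frac{1-\epsilon}{1+\epsilon}\,e^{-\epsilon\theta}q\ \ge\ (1-\epsilon)^3q\ \ge\ q-3\epsilon.$$

Adding these gives (1).

Now take $q=0.4235$. Then $\ln(1/q)<0.85921$ and $\ln(1+q)<0.35312$. Therefore

$$\ln\tfrac1q+2\ln(1+q)<1.5655\qquad\text{and}\qquad1-2q+4\ln(1+q)<1.5655.$$

The ratio is at most $(1+\epsilon)(1.5655+7\epsilon)$, which is below 1.5657 for $h=10^5$. ∎

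**Remark.** By Markov's inequality, one run achieves the ratio 1.566 with at least a fixed positive probability. The best of polynomially many independent runs achieves it except with exponentially small probability.

### 4.2. Discarding edges of the optimal tree

To prove Lemma 4.3 we maintain a set $W$ of pairs of terminals that forms a spanning tree on the classes. Following [2], we call its members *witnesses*. They are used only in the analysis.

When $(K,z)$ is bought, we delete witnesses so that the rest form a spanning tree on the new classes. The next lemma, a form of the bridge lemma of [2], shows that every witness can be deleted quickly.

**Lemma 4.5.** *Let $W$ be a spanning tree on the classes, and let $x\ge0$ satisfy (3). For each component there is a random set $B_{K,z}\subseteq W$ such that $W\setminus B_{K,z}$ is a spanning tree after the classes meeting $K$ are merged, and*

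$$\sum_{(K,z)}x_{K,z}\Pr[f\in B_{K,z}]\ge1\qquad\text{for every }f\in W.$$

*Proof.* Let $W/K$ be the multigraph obtained from $W$ by merging the classes that meet $K$. The permissible sets $B$ are the complements of the spanning trees of $W/K$. They are the bases of its cographic matroid, whose rank function we denote by $\mathrm{rk}_K$.

Let $A\subseteq W$. Deleting $A$ splits $W$ into $|A|+1$ parts. If $K$ meets $m$ of these parts, then $(W/K)\setminus A$ has $|A|+2-m$ connected components. Hence $\mathrm{rk}_K(A)=m-1$.

Sum (3) over the $|A|$ parts that do not contain $r$. The variable $x_{K,z}$ occurs at most $m-1$ times, since it does not occur for the part containing $z$. Thus

$$\sum_{(K,z)}x_{K,z}\,\mathrm{rk}_K(A)\ge|A|.\tag{6}$$

Let $y\in\mathbb R^W$ be nonnegative. By the greedy algorithm, the maximum $y$-weight of a base is $\int_0^\infty\mathrm{rk}_K(\{f:y_f>\xi\})\,d\xi$. Integrating (6) gives

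$$\sum_{(K,z)}x_{K,z}\max_B y(B)\ge y(W),\tag{7}$$

where each maximum is over the bases for the corresponding component.

Let $Z$ be the set of vectors $\sum x_{K,z}b^{K,z}$, where each $b^{K,z}$ is a convex combination of incidence vectors of bases for $(K,z)$. This set is compact and convex. Suppose that it contains no vector with all coordinates at least 1. Then strict separation gives a vector $y\ge0$ with $y\cdot b<y(W)$ for all $b\in Z$, contrary to (7). So $Z$ contains such a vector, and its convex combinations are the required distributions. ∎

We delete witnesses according to Lemma 4.5. Given the initial witnesses, the partition and the set $W$ then form a finite continuous-time Markov chain. In every state, each remaining witness is deleted at rate at least 1. Different witnesses need not be deleted independently, but the bound for independent deletions still holds.

**Lemma 4.6.** *Fix the initial tree $W$ and any $N$ of its witnesses. The probability that at least one of them remains at time $\tau$ is at most $1-(1-e^{-\tau})^N$.*

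*Proof.* Let $J(\sigma)$ be the number of these witnesses that remain at time $\sigma\in[0,\tau]$. Put

$$a=a(\sigma)=1-e^{-(\tau-\sigma)},\qquad\phi(\sigma,j)=1-a^j,$$

with $\phi(\sigma,0)=0$.

The function $\phi$ is nondecreasing and concave in $j$. So if $J=j\ge1$, a transition that deletes $i$ of these witnesses lowers $\phi$ by at least $i\,a^{j-1}(1-a)$. Each of the $j$ witnesses is deleted at rate at least 1. Transitions therefore lower $\phi$ at an expected rate of at least $j\,a^{j-1}(1-a)$.

On the other hand, $\partial\phi/\partial\sigma=j\,a^{j-1}(1-a)$. Hence $\mathbf E[\phi(\sigma,J(\sigma))]$ is nonincreasing in $\sigma$. It equals $1-(1-e^{-\tau})^N$ at $\sigma=0$, and it equals $\Pr[J(\tau)>0]$ at $\sigma=\tau$. ∎

*Proof of Lemma 4.3.* Choose the initial witnesses as in [2]. Each Steiner vertex of $T^*$ independently picks one of its children uniformly at random as its *heir*. Following heirs from a vertex $v$ leads to a terminal $\mathrm{rep}(v)$, with $\mathrm{rep}(t)=t$ for a terminal $t$. For each vertex with two children $u$ and $u'$, create the witness $\{\mathrm{rep}(u),\mathrm{rep}(u')\}$. By induction from the leaves, these pairs form a spanning tree on $R$.

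A witness *uses* the edges of the path in $T^*$ between its two terminals. Let $N_e$ be the number of initial witnesses that use an edge $e$.

Let $v_1,v_2,\dots$ be the vertices with two children on the path from the upper end of $e$ to the root, in that order. Only their witnesses can use $e$. The witness of $v_i$ does so exactly when $v_1,\dots,v_{i-1}$ all pick the heir that leads toward $e$. Hence

$$\Pr[N_e\ge i]\le2^{-(i-1)}.$$

Let $F(\tau)$ consist of the edges used by the witnesses that remain at time $\tau$. This forest links the classes. By Lemma 4.6,

$$
\begin{aligned}
\Pr[e\in F(\tau)]&\le\mathbf E\big[1-(1-e^{-\tau})^{N_e}\big]\\
&=\sum_{i\ge1}\Pr[N_e\ge i]\,e^{-\tau}(1-e^{-\tau})^{i-1}\\
&\le\frac{e^{-\tau}}{1-(1-e^{-\tau})/2}=g(\tau).
\end{aligned}
$$

So the inner edges contribute at most $g(\tau)I$ to $\mathbf E[p(F(\tau))]$.

A fresh terminal is a class by itself. It is therefore an end of some remaining witness, and its leaf edge belongs to $F(\tau)$. Consequently, the leaf edge $e_t$ of any terminal $t$ contributes exactly

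$$\ell_t\big(2\cdot\mathbf 1[e_t\in F(\tau)]-\mathbf 1[t\text{ is fresh}]\big)$$

to $p(F(\tau))$. By Lemma 4.1, the expected sum of these contributions is at most

$$2g(\tau)L-e^{-(1+\epsilon)\tau}(L-\ell_r).$$

Since $\ell_r\le\epsilon L$, the claim follows from Lemma 3.2. ∎

## 5. Trees with some terminals as leaves

In the partial terminal Steiner tree problem [8], only the terminals of a given set $R'\subseteq R$ must be leaves. The case $R'=\emptyset$ is the ordinary Steiner tree problem.

**Corollary 5.1.** *The metric partial terminal Steiner tree problem has a randomized polynomial-time 1.566-approximation algorithm.*

*Proof.* Instances with at most two terminals are trivial. Otherwise, turn each $t\in R\setminus R'$ into a Steiner vertex and add a new terminal $t'$ at the same location.

A solution of the original instance becomes a terminal Steiner tree of the same weight when the edges $tt'$ are added. Conversely, take a terminal Steiner tree of the new instance and identify each $t'$ with $t$. The result is a connected multigraph of the same weight that contains $R$, and in it every terminal of $R'$ has degree one. Any spanning tree of it solves the original instance. Now apply Theorem 4.4. ∎

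**Remark.** With $q=1$, the coefficient of $I$ in (1) is $(1+\epsilon)\ln4$. For ordinary Steiner trees the reduction above has an optimal solution with $L=0$, so (1) recovers the ratio of [2].

## 6. Conclusions

We have lowered the approximation ratio for metric terminal Steiner trees from above 2.1 to 1.566. The gain comes from one degree constraint in the linear program, and from comparing that program with two different parts of the optimal tree at different times.

A gap remains between this ratio and the ratio $\ln4+\epsilon$ for ordinary Steiner trees. Can every Steiner tree guarantee be transferred to terminal Steiner trees with arbitrarily small loss, or does the leaf requirement make the problem strictly harder? Can our ratio be achieved deterministically?

Our analysis uses only one of its two comparison forests at any given time, and it chooses the witnesses without regard to the weights. We know of no instance on which 1.566 is attained. Does the same algorithm achieve 3/2?
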